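# An Analysis of Seeding with Swaps for $k$-means on Gaussian Mixtures

Claude

*Autonomous unpublished manuscript*

## Abstract

Bamas, Nagarajan and Svensson (2023) showed that $D^\alpha$ seeding is an $O((\log\log k)^3)$-approximation for $k$-means on a mixture of $k$ Gaussians of comparable variance, measured against the clustering that generated the data. We study how well $k$-means can be approximated on Gaussian mixtures in polynomial time, measured against the true optimum.

We follow the seeding by swaps of one center at a time. On a large enough sample from any mixture of at most $k$ Gaussians, this gives cost at most
$$(1+O(\varepsilon))\cdot\mathrm{OPT}+O\big(\log^2(1/\varepsilon)\big)\cdot\sum_i n_i\|\Sigma_i\|,$$
where component $i$ has $n_i$ points and covariance $\Sigma_i$. If every covariance has effective rank at least $r$, we obtain the ratio $1+O(\log^2 r/r)$. We assume nothing about the means, the relative weights or the relative variances.

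As a consequence, $k$-means has a polynomial-time approximation scheme on mixtures of spherical or well-conditioned Gaussians, for unrestricted $k$ and dimension and with no separation. The bounds are tight up to the logarithmic factors. In particular, the ratio $1+c/r$ is NP-hard for an absolute constant $c>0$.

## 1 Introduction

The $k$-means problem asks for $k$ centers that minimize the total squared distance from the data points to their nearest centers. It is APX-hard [6]. The best worst-case ratios we know of are $3+\ln2+\varepsilon$ [2] and $11/3+\varepsilon$ [11]. However, the objective is mainly meant for data that consists of $k$ noisy clouds, and the standard model of such data is a mixture of $k$ Gaussians.

**Seeding on Gaussian mixtures.** The $k$-means++ method [3] draws each center with probability proportional to the squared distance from the earlier centers. Its ratio is $\Theta(\log k)$, even on well-separated mixtures. Bamas, Nagarajan and Svensson [8] explained why an exponent $\alpha>2$ helps. For Gaussians of comparable variance, they obtain a constant ratio when there are few distinct weights, and $O((\log\log k)^3)$ for arbitrary weights. Their analysis suggests a broader question: how much easier does Gaussian data make $k$-means?

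**Limitations of known approximation schemes.** A polynomial-time approximation scheme (PTAS) exists when $k$ is fixed [22] or the dimension is fixed [13, 16]. When both grow, the schemes we know of require a stable instance or well-separated clusters [5, 7, 14, 21]. Mixtures with overlapping components need not satisfy these conditions. We also cannot first estimate the means, since this can take superpolynomially many samples at separation $o(\sqrt{\log k})$ [27]. Even the exact means can be far from an optimal solution.

**Our contributions.** We show that separation is unnecessary. On Gaussian mixtures of large effective rank, every solution that no single swap can noticeably improve is nearly optimal. Together with our lower bounds, this determines the best excess over ratio $1$, as a function of the effective rank, up to logarithmic factors.

The proof rests on a property of one Gaussian and an arbitrary set of centers. Roughly, at most one of these centers is important to the Gaussian, and the costs of deleting each of the others add up to very little. We apply this both to the algorithm's solution and to the optimum.

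The swaps take time $n^{O(1/\varepsilon)}d$, which is far more than the $O(ndk)$ time of seeding alone.

### 1.1 Further related works

Swap-based local search was analyzed by Arya et al. [4] for $k$-median and by Kanungo et al. [19] for $k$-means. For $k$-means, its worst-case ratio tends to $9$ as the swap size grows. Swaps were combined with $k$-means++ in [23, 9]. The closest analysis to ours is by Cohen-Addad and Schwiegelshohn [14], who show that local search is a PTAS under stability or spectral separation. Li and Liu [24] recover the components of identity-covariance mixtures in polynomial time at separation $\log^{1/2+c}k$, and also treat distributions with a Poincaré inequality.

We borrow several tools:

- The pairing of swaps in Lemmas 7 and 9 follows [4, 19], and the candidate centers come from [18].
- The sampling argument in Section 3.4.1 is in the style of Clarkson and Shor [12].
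- Section 3.4.2 uses the Gaussian case of Eldan's stochastic localization [15].
- The lower bound builds on the embedding of graphs in [6].

### 1.2 Preliminaries and notations

Let $\mathcal X\subset\mathbb R^d$ consist of $n>k$ points. For $C\subseteq\mathcal X$ and a finite nonempty set $Z$ of centers, let
$$\operatorname{cost}(C,Z)=\sum_{x\in C}\min_{z\in Z}\|x-z\|^2,\qquad \mathrm{OPT}=\min_{|Z|\le k}\operatorname{cost}(\mathcal X,Z).$$
We write $Z+p$ and $Z-z$ for insertion and deletion, and put
$$\operatorname{gain}(C,Z,p)=\operatorname{cost}(C,Z)-\operatorname{cost}(C,Z+p),$$
$$\operatorname{loss}(C,Z,z)=\operatorname{cost}(C,Z-z)-\operatorname{cost}(C,Z).$$
For a distribution $\nu$ in place of $C$, sums become expectations. When $Z$ is clear, $d_1(x)$ and $d_2(x)$ are the distances from $x$ to its nearest and second-nearest centers. Matrix norms are operator norms, and $v_-=\max\{-v,0\}$. Constants in $O(\cdot)$ are absolute.

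**Candidate centers.** Let $F$ be the set of averages of $\lceil1/\varepsilon\rceil$ data points, with repetitions allowed. The average $p$ of $j$ independent uniform points of a set $Y$ with centroid $\mu_Y$ satisfies
$$\mathbb E\operatorname{cost}(Y,\{p\})=(1+1/j)\operatorname{cost}(Y,\{\mu_Y\}).$$
Apply this to the points served by a center $q$. For every $C\subseteq\mathcal X$, every finite $Z$ and every $q$, we get some $p\in F$ with
$$\operatorname{cost}(C,Z+p)\le(1+\varepsilon)\operatorname{cost}(C,Z+q).\tag{1}$$
Likewise, there is a set $Z^*\subseteq F$ of at most $k$ centers with $\operatorname{cost}(\mathcal X,Z^*)\le(1+\varepsilon)\mathrm{OPT}$.

**Seeding with swaps.** The algorithm has two steps.

1. Choose a set $Z$ of $k$ centers by $k$-means++.
2. While some $z\in Z$ and $p\in F$ satisfy $\operatorname{cost}(\mathcal X,Z-z+p)<(1-\varepsilon/k)\operatorname{cost}(\mathcal X,Z)$, replace $Z$ by $Z-z+p$.

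A set of $k$ centers with no such swap is *$\varepsilon$-stable*. By [3] and Jensen's inequality, the expected number of swaps is $O((k/\varepsilon)\log\log(k+2))$. The expected running time is therefore $n^{O(1/\varepsilon)}d$.

## 2 Our Results

A *Gaussian instance* is a union $\mathcal X=C_1\cup\dots\cup C_m$ with $m\le k$, where $C_i$ consists of $n_i$ independent samples from $\mathcal N(\mu_i,\Sigma_i)$ and $\Sigma_i\ne0$. The algorithm sees neither the partition nor the parameters. Our bounds use two quantities.

1. The *effective rank* of component $i$ is $r_i=\operatorname{tr}(\Sigma_i)/\|\Sigma_i\|$. It equals $d$ for a spherical Gaussian.
2. The *total directional variance* is $\Lambda=\sum_i n_i\|\Sigma_i\|$.

**Theorem 1.** *There is an absolute constant $\varepsilon_0>0$ with the following property. Let $0<\varepsilon\le\varepsilon_0$, and let $\mathcal X$ be a Gaussian instance with every $n_i\ge\operatorname{poly}(k,d,1/\varepsilon)$. With probability at least $0.99$, every $\varepsilon$-stable set $Z$ satisfies:*

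*(a)* $\operatorname{cost}(\mathcal X,Z)\le(1+O(\varepsilon))\,\mathrm{OPT}+O(\log^2(1/\varepsilon))\,\Lambda$.

*(b) If every $r_i\ge1/\varepsilon$, then* $\operatorname{cost}(\mathcal X,Z)\le\big(1+O(\varepsilon\log^2(1/\varepsilon))\big)\,\mathrm{OPT}$.

Taking $\varepsilon=1/r$ in (b) gives the ratio $1+O(\log^2r/r)$ for large $r$.

**Corollary 2.** *Fix $\varepsilon>0$ and $\kappa\ge1$. Consider Gaussian instances in which every $\Sigma_i$ has condition number at most $\kappa$ and every $n_i\ge\operatorname{poly}(k,d,1/\varepsilon)$. An algorithm with polynomial expected running time finds $k$ centers of cost at most $(1+\varepsilon)\mathrm{OPT}$, with probability at least $0.99$.*

Theorem 1 also applies to an *explicit mixture*. Here the input lists weights $w_i$ and Gaussians $\nu_i$, the objective is $\sum_iw_i\operatorname{cost}(\nu_i,Z)$, and $\Lambda=\sum_iw_i\|\Sigma_i\|$ (see Section 3.6). Our lower bounds hold even with this full knowledge of the distribution. They are proved in Appendix B.

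**Theorem 3.** *There is an absolute constant $c>0$ such that the following tasks are NP-hard for explicit mixtures.*

*(a) For any fixed integer $r\ge1$: given $k$ Gaussians of effective rank $r$, find $k$ centers of cost at most $(1+c/r)\mathrm{OPT}+c\Lambda$.*

*(b) For any fixed $\beta>0$: given at most $k+k^\beta$ spherical Gaussians, find $k$ centers of cost at most $(1+c)\mathrm{OPT}$.*

A weaker additive bound holds beyond Gaussians. A distribution has *Poincaré constant* $s^2$ if $\operatorname{Var}(u)\le s^2\,\mathbb E\|\nabla u\|^2$ for all locally Lipschitz $u$.

**Theorem 4.** *In the setting of Theorem 1, let $C_i$ instead be drawn from any distribution with Poincaré constant $s_i^2$. With probability at least $0.99$, every $\varepsilon$-stable set has cost at most*
$$(1+O(\varepsilon))\,\mathrm{OPT}+O\big(\varepsilon^{-1}\log^2(1/\varepsilon)\big)\sum_in_is_i^2.$$

This covers log-concave components, which have $s_i^2=O(\log(2d))\|\Sigma_i\|$ [20]. The proof is in Appendix A.1.

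### 2.1 Discussion on the parameters

**The parameter $\Lambda$.** The generating clustering costs about $\sum_in_ir_i\|\Sigma_i\|$. For covariance $\sigma^2I$, it pays $\sigma^2d$ per point, while $\Lambda$ is only $\sigma^2$ per point. Theorem 3(a) shows that a term of order $\Lambda$ is unavoidable.

**The effective rank.** Part (b) of Theorem 1 does not follow from part (a). When many centers serve one component, $\mathrm{OPT}$ can be much smaller than $\Lambda$. We leave open the factor $\log^2r$ between our upper and lower bounds.

**The number of components.** The guarantee of [8] depends on the ratio of the cluster variances and on the number of weight classes. Ours depends on neither. It does require $m\le k$, and Theorem 3(b) shows that this condition cannot be relaxed by much.

## 3 Proof of Theorem 1

The proof uses the data only through the following property.

**Definition 5.** A point set or distribution $C$ is *$(\delta,\tau)$-cohesive* if there is a point $\mu$ for which the following holds. Every set $Z$ with $1\le|Z|\le k+1$ contains an *anchor* $a$, equal to $\mu$ whenever $\mu\in Z$, such that
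$$\sum_{z\in Z-a}\operatorname{loss}(C,Z,z)\le\delta\operatorname{cost}(C,Z)+\tau+\tfrac14\operatorname{gain}(C,Z,\mu).\tag{2}$$

**Proposition 6.** *Let $\varepsilon\le1/100$, $\lambda=\ln(1/\varepsilon)$ and $\delta\lambda\le1/10$. Suppose $\mathcal X$ is partitioned into $m\le k$ clusters, where $C_i$ is $(\delta,\tau_i)$-cohesive. Put $\tau=\sum_i\tau_i$. Then every $\varepsilon$-stable set $Z$ satisfies*
$$\operatorname{cost}(\mathcal X,Z)\le(1+O(\varepsilon+\delta\lambda))\,\mathrm{OPT}+O(\lambda\tau).$$

**Some intuition.** Each cluster needs only its anchor, and there are at most $k$ clusters. So there is a cheap way to make room for any cluster mean, and stability implies that the means have little gain in total.

The optimum may do much better than the means. However, once the means are present, a random $\varepsilon$-fraction of the optimal centers is almost as good as all of them. The classical analysis of swaps bounds the total gain of the optimal centers by a constant times the current cost. Sampling multiplies that constant by $\varepsilon$.

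Sections 3.1–3.3 prove Proposition 6. In those sections, $Z$ is $\varepsilon$-stable and $\mu_i$ is the point that Definition 5 associates with $C_i$. We write
$$S=\operatorname{cost}(\mathcal X,Z),\quad S_i=\operatorname{cost}(C_i,Z),\quad g_i=\operatorname{gain}(C_i,Z,\mu_i),\quad G=\sum_ig_i.$$
Sections 3.4 and 3.5 then show that Gaussian clusters are cohesive.

### 3.1 The gain of the means

**Lemma 7.** *Let $|I|\le|Z|$ and $a:I\to Z$. There are centers $z_i\in Z$, for $i\in I$, such that $z_i\ne a(j)$ whenever $j\ne i$, and no center is chosen more than twice.*

**Proof.** If no other index has the value $a(i)$, take $z_i=a(i)$. Suppose $p$ indices remain. They take at most $p/2$ distinct values, so at least $p/2$ centers lie outside the image of $a$. Assign the remaining indices to those centers, at most two to each. ∎

**Lemma 8.** $G\le(4\varepsilon+8\delta)S+8\tau$.

**Proof.** Let $a(j)$ be the anchor of $C_j$ in $Z$, and put
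$$L(z)=\sum_{j:\,a(j)\ne z}\operatorname{loss}(C_j,Z,z).$$
Summing (2) over the clusters gives $\sum_zL(z)\le\delta S+\tau+G/4$.

Choose the centers $z_i$ by Lemma 7. We claim that
$$\operatorname{cost}(C_i,Z-z_i+\mu_i)\le S_i-g_i+\delta S_i+\tau_i.$$
If $z_i=\mu_i$, this holds because $g_i=0$. Otherwise it follows from (2) for the set $Z+\mu_i$, whose anchor is $\mu_i$ and whose gain term is zero.

By (1), we can replace $\mu_i$ by some $p_i\in F$ and lose only a factor $1+\varepsilon$ on $C_i$. The center $z_i$ is not the anchor of any other cluster, so swapping it for $p_i$ raises the cost of the other clusters by at most $L(z_i)$. Stability gives
$$-\varepsilon S/k\le(1+\varepsilon)(S_i-g_i+\delta S_i+\tau_i)-S_i+L(z_i).$$
Hence $g_i\le(\varepsilon+2\delta)S_i+2\tau_i+L(z_i)+\varepsilon S/k$. Each center is used at most twice, so summing over $i$ gives
$$G\le(2\varepsilon+4\delta)S+4\tau+G/2.\qquad∎$$

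### 3.2 The gain of the optimal centers

**Lemma 9.** $\sum_{o\in Z^*}\operatorname{gain}(\mathcal X,Z,o)\le17S$.

**Proof.** For $o\in Z^*$, let $\pi(o)$ be a nearest center in $Z$. Apply Lemma 7 to $\pi$ to obtain centers $z_o$. By stability,
$$\operatorname{gain}(\mathcal X,Z,o)\le\varepsilon S/k+\big[\operatorname{cost}(\mathcal X,Z-z_o+o)-\operatorname{cost}(\mathcal X,Z+o)\big].$$
Assign each point $x$ to one nearest center of $Z$, at distance $s_x$. Let $o(x)$ be a nearest center of $Z^*$, at distance $t_x$.

The point $x$ contributes to the bracket only if it is assigned to $z_o$ and its distance to $Z+o$ is still $s_x$. If $o(x)=o$, its distance after the swap is at most $t_x$. Otherwise $\pi(o(x))$ survives the swap, and it lies within distance $2t_x+s_x$ of $x$. In both cases, the contribution is at most
$$(2t_x+s_x)^2-s_x^2\le6t_x^2+2s_x^2.$$
Each point contributes for at most two choices of $o$. The sum of the gains is therefore at most $\varepsilon S+12(1+\varepsilon)\mathrm{OPT}+4S\le17S$. ∎

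### 3.3 Thinning the optimum

Let $R_p$ contain each center of $Z^*$ independently with probability $p$.

**Lemma 10.** $\mathbb E\operatorname{cost}(C_i,R_\varepsilon+\mu_i)\le e^{\delta\lambda}\big(\operatorname{cost}(C_i,Z^*)+\lambda\tau_i\big)$.

**Proof.** The function $\varphi(p)=\mathbb E\operatorname{cost}(C_i,R_p+\mu_i)$ is a polynomial in $p$. Differentiating with respect to each inclusion probability and using (2), we get
$$-p\,\varphi'(p)=\mathbb E\sum_{o\in R_p-\mu_i}\operatorname{loss}(C_i,R_p+\mu_i,o)\le\delta\varphi(p)+\tau_i.$$
Thus $u\mapsto e^{-\delta u}\varphi(e^{-u})$ has derivative at most $\tau_i$. Integrate over $[0,\lambda]$ and use $\varphi(1)\le\operatorname{cost}(C_i,Z^*)$. ∎

**Proof of Proposition 6.** Adding several centers gains at most the sum of their separate gains. Hence
$$S_i-\operatorname{cost}(C_i,R_\varepsilon+\mu_i)\le g_i+\sum_{o\in R_\varepsilon}\operatorname{gain}(C_i,Z,o).$$
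Take expectations, sum over $i$, and apply Lemmas 8–10. This gives
$$(1-21\varepsilon-8\delta)\,S\le e^{\delta\lambda}\big((1+\varepsilon)\mathrm{OPT}+\lambda\tau\big)+8\tau.$$
Our assumptions imply $21\varepsilon+8\delta\le1/2$, and the claim follows. ∎

### 3.4 Gaussians are cohesive

**Proposition 11.** *Let $\nu=\mathcal N(\mu,\Sigma)$ have effective rank $r$. Take the anchor to be a center nearest to $\mu$. Then:*

*(a) $\nu$ is $\big(0,\,O(\|\Sigma\|\log(2r))\big)$-cohesive.*

*(b) If $r\ge100$, then $\nu$ is $\big(O(\log r/r),\,0\big)$-cohesive.*

We normalize so that $\mu=0$, $\|\Sigma\|=1$ and $\operatorname{tr}\Sigma=r$. Let $X\sim\nu$, fix $Z$, and let $a\in Z$ have the smallest norm.

#### 3.4.1 The additive bound

Set
$$f=(200r)^{-2},\qquad b=\sqrt{2\ln(4/f)}.$$
Then $b^2=O(\log(2r))$. For every unit vector $e$, we have $\mathbb P(|\langle X,e\rangle|>b)\le f/2$.

**Lemma 12.** *Let $W$ be convex with $\nu(W)\ge f$, and let $e$ be a unit vector. Put $T(t)=\mathbb P(X\in W,\ \langle X,e\rangle\ge t)$. For $t\ge2b$ and $u\ge0$,*
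$$T(t+u)\le e^{-ut/2}\,T(t).$$

**Proof.** Let $Y=\langle X,e\rangle$. If its variance is zero, both sides vanish. Otherwise, let $\phi$ be its density and put $g(y)=\mathbb P(X\in W\mid Y=y)$. The function $g$ is log-concave by Prékopa's theorem (Appendix A.2).

Since $\mathbb P(X\in W,\ |Y|\le b)\ge f/2$, some $y_0\in[-b,b]$ has $g(y_0)\ge f/2$. Let $y\ge2b$. If $g(y)=0$, then $g(y+u)=0$. Otherwise, concavity and $g\le1$ give
$$\ln g(y+u)-\ln g(y)\le u\,\frac{\ln g(y)-\ln g(y_0)}{y-y_0}\le\frac{u\ln(2/f)}b\le\frac{ub}2.$$
The variance of $Y$ is at most one, so $\phi(y+u)\le e^{-uy}\phi(y)$. Therefore $(g\phi)(y+u)\le e^{-uy/2}(g\phi)(y)$. Integrate over $y\ge t$. ∎

Define the *score* of a center $z$ at $x$ by
$$q_z(x)=\|x\|^2-\|x-z\|^2=2\langle x,z\rangle-\|z\|^2.$$
The next lemma says that a score that reaches a level $v$ rarely exceeds it by
$$h(v)=500b^2+v_-/20.$$
This margin does not depend on $\|z\|$.

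**Lemma 13.** *Let $W\subseteq\{q_a<v\}$ be convex with $\nu(W)\ge f$. For every $z\in Z-a$,*
$$\nu\big(W\cap\{q_z\ge v+h(v)\}\big)\le f\cdot\nu\big(W\cap\{q_z\ge v\}\big).$$

**Proof.** Let $L=\|z\|$, which is positive. Use Lemma 12 with $e=z/L$, and put
$$t=\frac{v+L^2}{2L},\qquad u=\frac{h(v)}{2L}.$$
Since $e^{-b^2/2}\le f$, it suffices to prove $T(t+u)\le e^{-b^2/2}T(t)$.

We first show that $t\ge-b$. This is clear if $v\ge0$. If $v<0$, then $\nu\{q_a<v\}\ge f$ forces $a\ne0$ and $(v+\|a\|^2)/(2\|a\|)\ge-b$. For $v<0$, the expression defining $t$ increases with $L$. As $L\ge\|a\|$, we get $t\ge-b$.

Suppose $L\ge\max\{8b,\sqrt{2v_-}\}$. Then $t\ge L/4\ge2b$ and $ut/2\ge h(v)/16\ge b^2/2$. Lemma 12 gives the claim.

Otherwise,
$$7bL\le\max\{56b^2,\ 7b\sqrt{2v_-}\}\le490b^2+v_-/20\le h(v),$$
so $u\ge7b/2$. Put $t'=\max\{t,2b\}\le t+3b$. Then
$$T(t+u)\le T(t'+b/2)\le e^{-b^2/2}T(t')\le e^{-b^2/2}T(t).\qquad∎$$

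**Proof of Proposition 11(a).** Let $A$ contain $a$, and each other center independently with probability $1/2$. Put $V=\max_{z\in Z}q_z$ and $V_A=\max_{z\in A}q_z$. Also put
$$\gamma=\operatorname{gain}(\nu,Z,0)=\mathbb E\,V(X)_-.$$
A point whose nearest center is not $a$ loses that center with probability $1/2$. Hence
$$\sum_{z\in Z-a}\operatorname{loss}(\nu,Z,z)\le2\,\mathbb E_A\mathbb E_X[V-V_A].\tag{3}$$

Let $w(x)=1000b^2+V(x)_-/10$, and consider the interval of levels
$$J(x)=\{v:\ V_A(x)<v\le V(x)-w(x)\}.$$
Its length satisfies $V-V_A\le w+|J|$. The function $v+h(v)$ is increasing, and $h(V-w)\le w/2+w/20\le w$. So every $v\in J(x)$ satisfies $v+h(v)\le V(x)$.

The set $W_v=\{V_A<v\}$ is convex and lies in $\{q_a<v\}$. Given $A$, call $v$ *light* if $\nu(W_v)<f$, and *heavy* otherwise.

*Light levels.* The sets $W_v$ are nested, so their union over the light levels has measure at most $f$. Outside this union, $J(x)$ contains no light level. Since $|J|\le V-q_a$, Cauchy–Schwarz bounds the expected length of the light part by $\sqrt f\,\|V-q_a\|_{L^2(\nu)}$.

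*Heavy levels.* Let $N_v(x)$ count the centers $z\in Z$ with $q_z(x)\ge v$. If $v\in J(x)$, then $x\in W_v$, and some $z\ne a$ has $q_z(x)\ge v+h(v)$. For heavy $v$, Lemma 13 and a union bound give
$$\mathbb P_X(v\in J(X))\le f\,\mathbb E_X[N_v\mathbf 1_{W_v}].$$
For fixed $x$ and $v$,
$$\mathbb E_A[N_v\mathbf 1_{W_v}]=N_v2^{-N_v}\mathbf 1\{q_a<v\}\le\mathbf 1\{q_a<v\le V\}.$$
Integrating over $v$, the expected length of the heavy part is at most $f\,\mathbb E[V-q_a]$.

Combining the two parts with (3), we obtain
$$\sum_{z\in Z-a}\operatorname{loss}(\nu,Z,z)\le2000b^2+\gamma/5+4\sqrt f\,\|V-q_a\|_{L^2(\nu)}.\tag{4}$$

It remains to bound the last norm. Let $\Delta=\|a\|$. Since $d_1(x)\ge\Delta-\|x\|$, we have
$$V(x)-q_a(x)=\|x-a\|^2-d_1(x)^2\le4\Delta\|x\|+\|x\|^2.$$
The same inequality gives $\Delta\le\sqrt r+\sqrt{\operatorname{cost}(\nu,Z)}$. Moreover $\operatorname{cost}(\nu,Z)\le r+\gamma$, so $\Delta\le2\sqrt r+\sqrt\gamma$. Using $\mathbb E\|X\|^4\le3r^2$, we get
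$$\|V-q_a\|_{L^2(\nu)}\le4\Delta\sqrt r+2r\le12r+2\gamma.$$
As $4\sqrt f=1/(50r)$, the right side of (4) is at most $2000b^2+1+\gamma/4$. ∎

#### 3.4.2 The multiplicative bound

When the centers are much better than the mean alone, even the anchor is cheap to delete.

**Lemma 14.** *If $r\ge100$ and $\operatorname{cost}(\nu,Z)\le r/4$, then $\mathbb E[d_2^2-d_1^2]=O(\log r)$.*

**Proof.** A single center costs at least $r$, so $|Z|\ge2$. We have $\mathbb E[d_2^2-d_1^2]=\sum_{z\in Z}\operatorname{loss}(\nu,Z,z)$. By part (a), it suffices to show that $\gamma$ and $\operatorname{loss}(\nu,Z,a)$ are $O(1)$.

For any point $p$, the variable $\|X-p\|$ has second moment at least $r$ and variance at most one. So the $2$-Lipschitz function $\|X-p\|-d_1(X)$ has mean at least $\sqrt{r-1}-\sqrt r/2\ge\sqrt r/4$. Gaussian concentration gives
$$\mathbb P\big(\|X-p\|\le d_1(X)\big)\le e^{-r/128}<1/2.\tag{5}$$

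By Markov's inequality, $\|X\|+d_1(X)\le4\sqrt r$ with probability at least $5/8$. Together with (5) for $p=a$, this shows that some center other than $a$ has norm at most $4\sqrt r$. Thus $d_2(x)\le\|x\|+4\sqrt r$ for all $x$.

The integrands defining $\gamma$ and $\operatorname{loss}(\nu,Z,a)$ are at most $d_2^2$. They vanish outside the event in (5), with $p=0$ and $p=a$ respectively. By Cauchy–Schwarz, both quantities are $O(re^{-r/256})=O(1)$. ∎

**Proof of Proposition 11(b).** If $\operatorname{cost}(\nu,Z)\ge r/4$, the claim follows from part (a). Otherwise, we decompose $\nu$ into narrower Gaussians, each of which meets the hypothesis of Lemma 14 with equality.

Let $(B_t)_{0\le t\le1}$ be a Brownian motion with covariance $\Sigma$, so that $B_1\sim\nu$. Consider the continuous martingale
$$M_t=\mathbb E\big[d_1(B_1)^2\mid\mathcal F_t\big]=\operatorname{cost}\big(\mathcal N(B_t,(1-t)\Sigma),Z\big).$$
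Let $T$ be the first time at which $M_t=(1-t)r/4$. We have $M_0<r/4$ and, almost surely, $M_1>0$. Hence $T<1$ almost surely.

Given $\mathcal F_T$, the point $B_1$ has law $\mathcal N(B_T,(1-T)\Sigma)$. This Gaussian has effective rank $r$, and its cost is one quarter of its trace. After translating and rescaling, Lemma 14 gives
$$\mathbb E\big[d_2(B_1)^2-d_1(B_1)^2\mid\mathcal F_T\big]\le O(\log r)(1-T)=O(\log r/r)\,M_T.$$
By optional stopping, $\mathbb EM_T=\operatorname{cost}(\nu,Z)$. So the losses of all centers sum to $O(\log r/r)\operatorname{cost}(\nu,Z)$. ∎

### 3.5 From distributions to samples

A Gaussian has Poincaré constant $\|\Sigma\|$, so the next lemma serves both Theorems 1 and 4.

**Lemma 15.** *Let $\nu$ have Poincaré constant $s^2$ and be $(\delta,\tau)$-cohesive, with $\delta\le1$. Let $0<\zeta<1$, and let $C$ consist of $N\ge\operatorname{poly}(k,d,1/\zeta)$ independent samples. The following hold with probability at least $1-1/(100k)$.*

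1. *$C$ is $(\delta+\zeta,\ N(2\tau+\zeta s^2))$-cohesive.*
2. *If $\nu$ is Gaussian, then $C$ is $(\delta+\zeta,\ 2N\tau)$-cohesive. Moreover, $\operatorname{cost}(C,Z)/N$ is within a factor $1\pm\zeta$ of $\operatorname{cost}(\nu,Z)$ whenever $|Z|\le k$.*

**Proof.** Normalize the mean to $0$ and $s$ to $1$, so that $\mathbb E\|X\|^2\le d$. We first show that $N\ge\operatorname{poly}(k,d,1/\xi)$ samples ensure
$$\big|\operatorname{cost}(C,Z)/N-\operatorname{cost}(\nu,Z)\big|\le\xi\,(\operatorname{cost}(\nu,Z)+1)\quad\text{for all }|Z|\le k+2.\tag{6}$$

Exponential concentration gives $\mathbb E\|X\|^4=O(d^2)$. It also gives a radius $R=\sqrt d+O(\log(kN))$ with $\mathbb P(\|X\|>R)\le1/(200kN)$. Combine this with the VC bound in Appendix A.2. With the stated probability, all samples have norm at most $R$, and every union of $k+2$ balls has empirical measure within
$$\eta=O\Big(\sqrt{kd\log(2k)\log N/N}\Big)$$
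of its probability.

Fix $Z$, and let $\Delta=d_1(0)$ and $H=(R+\Delta)^2$. Truncating $d_1^2$ at $H$ does not affect the samples. It changes the expectation by $O(d+\Delta^2)/\sqrt N$, by Cauchy–Schwarz. The sublevel sets of $d_1^2$ are unions of balls, so the empirical and true means of the truncated function differ by at most $\eta H$. Finally, $\Delta^2\le2d+2\operatorname{cost}(\nu,Z)$. This proves (6).

For $C$, we use the same point $\mu$ and the same anchors as for $\nu$. By (2), every $z\ne a$ has $\operatorname{cost}(\nu,Z-z)\le3\operatorname{cost}(\nu,Z)+\tau$. Inequality (2) involves $O(k)$ costs. By (6), replacing them with their empirical versions creates a total error of
$$O(k\xi)\,(\operatorname{cost}(\nu,Z)+\tau+1).$$
For $\xi\le1/2$, we also have $\operatorname{cost}(\nu,Z)\le2\operatorname{cost}(C,Z)/N+1$. Taking $\xi$ to be a small multiple of $\zeta/k^3$ proves the first claim.

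For a Gaussian, project onto a direction of variance one. The points within $1/(2(k+2))$ of a projected center form a set of length at most one, which has probability less than $1/2$. So $\operatorname{cost}(\nu,Z)\ge1/(8(k+2)^2)$. The error in (6) is then at most $O(k^2\xi)\operatorname{cost}(\nu,Z)$, and the second claim follows in the same way. ∎

### 3.6 Wrapping it up

**Proof of Theorem 1.** Apply Lemma 15 to each cluster with $\zeta=\varepsilon^2$. With probability at least $0.99$, the estimate (6) holds for all clusters, and hence so do all the conclusions of the lemma.

For (a), use Proposition 11(b) on the clusters with $r_i\ge\varepsilon^{-2}$, and Proposition 11(a) on the others. Proposition 6 then applies with $\delta=O(\varepsilon^2\lambda)$ and $\tau=O(\lambda\Lambda)$.

For (b), use Proposition 11(b) on all clusters. Now $\delta=O(\varepsilon\lambda)$ and $\tau=0$. In both cases, $\delta\lambda\le1/10$ if $\varepsilon_0$ is small enough. ∎

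**Proof of Corollary 2.** Choose a constant $r=r(\varepsilon)$ so that Theorem 1(b), with parameter $1/r$, gives ratio at most $1+\varepsilon$. Every effective rank is at least $d/\kappa$, so this handles $d\ge\kappa r$. Otherwise the dimension is bounded by a constant, and the local search PTAS of [13, 16] applies. ∎

**Explicit mixtures.** Draw $N$ points from each component $i$, and give each of them weight $w_i/N$. The algorithm and the proof of Proposition 6 apply unchanged to weighted points. By Lemma 15, the sample preserves the cost of every solution within a factor $1\pm\varepsilon^2$. Both bounds of Theorem 1 therefore carry over.

## A Missing proofs and useful inequalities

### A.1 Proof of Theorem 4

We show that a distribution $\nu$ with mean $\mu$ and Poincaré constant $s^2$ is $(\delta,48s^2/\delta)$-cohesive for every $0<\delta\le1$. The theorem then follows from Lemma 15 and Proposition 6, taking $\delta=\zeta=\varepsilon/\lambda$.

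Fix $Z$ and its Voronoi partition. Suppose the cells of $A\subseteq Z$ have total measure at least $1/3$. The function $u_A(x)=\operatorname{dist}(x,A)-d_1(x)$ is $2$-Lipschitz and vanishes on those cells. By Cauchy–Schwarz, $(\mathbb Eu_A)^2\le\frac23\mathbb Eu_A^2$. Hence $\mathbb Eu_A^2\le3\operatorname{Var}(u_A)\le12s^2$.

There are two cases.

1. Some cell, with center $z$, has measure at least $1/3$. Put $D(x)=\|x-z\|$, so that $D-d_1=u_{\{z\}}$.
2. Otherwise, $Z$ splits into sets $A$ and $B$ whose cells each have total measure at least $1/3$. Put $D=d_2$, so that $D-d_1\le\max\{u_A,u_B\}$.

In both cases $\mathbb E(D-d_1)^2\le24s^2$. Since $D^2-d_1^2\le\delta d_1^2+(2/\delta)(D-d_1)^2$, we get
$$\mathbb E[D^2-d_1^2]\le\delta\operatorname{cost}(\nu,Z)+48s^2/\delta.$$

In the second case, the left side is the sum of all losses, so any anchor works. In the first case, take $a=\mu$ if $\mu\in Z$, and $a=z$ otherwise. The losses of the other centers sum to at most $\operatorname{cost}(\nu,\{a\})-\operatorname{cost}(\nu,Z)$. This is at most $\mathbb E[D^2-d_1^2]$, because the mean is the best single center. ∎

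### A.2 Useful inequalities

- **Prékopa's theorem [26].** If $W$ is convex, $X'$ is Gaussian and $v$ is a fixed vector, then $y\mapsto\mathbb P(X'+yv\in W)$ is log-concave. In Lemma 12, we write $X=X'+Yv$ with $X'$ independent of $Y$.
- **Gaussian concentration.** Let $X$ be Gaussian with $\|\Sigma\|\le1$, and let $u$ be $L$-Lipschitz. Then $\operatorname{Var}u(X)\le L^2$ and $\mathbb P(u(X)\le\mathbb Eu(X)-t)\le e^{-t^2/(2L^2)}$.
- **Exponential concentration [17].** If $X$ has Poincaré constant $1$ and $u$ is $1$-Lipschitz, then $\mathbb P(u(X)\ge\mathbb Eu(X)+t)\le3e^{-ct}$ for an absolute constant $c>0$.
- **VC bound (see [10]).** Unions of $j$ balls in $\mathbb R^d$ have VC dimension $O(jd\log(2j))$. For a class of VC dimension $D$, with probability at least $1-\beta$, a sample of size $N$ estimates the probabilities of all its sets within $O\big(\sqrt{(D\log N+\log(1/\beta))/N}\big)$.

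## B Lower bounds

### B.1 The dependence on $r$ and $\Lambda$ is nearly tight

Vertex cover is APX-hard on cubic graphs [1]. Subdividing each edge twice adds the number of edges to the optimum [25]. So the problem remains APX-hard on triangle-free graphs of maximum degree three.

Take such a graph, with $n$ edges and minimum cover size $\mathrm{vc}\ge n/3$. We fix $r$ and let $n$ grow. The mixture has one part that encodes the graph, and one part that uses spare centers at a fixed price.

**The edge points.** As in [6], represent the edge $uv$ by the point $e_u+e_v$, with weight one. Consider $j$ edges, among which $D$ pairs are disjoint. Serving them with one center costs at best
$$j-1+2D/j.$$
If $D=0$, the edges form a star. Otherwise $D\ge\max\{1,j(j-5)/2\}$, which gives $2D/j\ge\eta j$ for $\eta=1/13$.

Cover a star by one vertex, and any other group by one endpoint of each edge. In both cases,
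$$\text{cost of the group}+(1+\eta)\ge j+\eta\cdot(\text{size of its cover}).\tag{7}$$

**The wide components.** Let $Q(j)$ be the infimum cost of $\mathcal N(0,I_r)$ with $j$ centers, and put
$$\theta=\max_{j\ge2}\frac{r-Q(j)}{j-1}.$$
Splitting along one coordinate shows that $\theta\ge2/\pi$. The ratio tends to zero as $j$ grows, so the maximum is attained at some $j^*$ that depends only on $r$.

Add $n$ copies of this $r$-dimensional Gaussian, each with weight $w=(1+\eta)/\theta\le2$. Place their means at distance at least $n$ from each other and from the origin. There are now $2n$ components, and we set $k=2n$.

**An upper bound on the optimum.** Use $\mathrm{vc}$ centers for the stars of a minimum cover, at cost $n-\mathrm{vc}$. Give one center to each wide component. Distribute the remaining $n-\mathrm{vc}$ centers in batches of $j^*-1$ to distinct wide components. Each batch saves $(1+\eta)(j^*-1)$. Therefore
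$$\mathrm{OPT}\le nwr-\eta(n-\mathrm{vc})+o(n).\tag{8}$$

**Extracting a cover.** Let $Z$ be any set of $k$ centers. Let $j_0$ count its centers within distance $n/3$ of the origin. Let $j_i$ count those within distance $n/3$ of the mean of wide component $i$. Then $\sum_{i\ge0}j_i\le2n$.

Apply (7) to the groups of edge points served by the $j_0$ nearby centers. Any other edge point costs more than $1+\eta$, and we cover its edge by one endpoint. This gives a vertex cover $U$ such that the edge points cost at least
$$n+\eta|U|-(1+\eta)j_0.$$

Next, we claim that wide component $i$ has unweighted cost at least $r-\theta(j_i-1)-o(1)$. If no center is within $\sqrt n$ of its mean, its cost is at least $(\sqrt n-\sqrt r)^2$, and the claim holds. Otherwise $j_i\ge1$, and every point within $n/9$ of the mean is served by one of the $j_i$ nearby centers. The cost is then at least
$$Q(j_i)-\mathbb E\big[(\|X\|+\sqrt n)^2\,\mathbf 1\{\|X\|>n/9\}\big]=Q(j_i)-o(1),$$
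where $X\sim\mathcal N(0,I_r)$. The claim follows from the definition of $\theta$.

Adding these bounds, the cost of $Z$ is at least $nwr-\eta(n-|U|)-o(n)$. With (8), this gives
$$\eta\,(|U|-\mathrm{vc})\le\operatorname{cost}(Z)-\mathrm{OPT}+o(n).$$
We have $\mathrm{OPT}=O(nr)$ and $\Lambda=O(n)$. A solution of cost at most $(1+c/r)\mathrm{OPT}+c\Lambda$ therefore yields a cover of size $\mathrm{vc}+O(cn)+o(n)$.

Finally, replace $w$ by a fixed rational number within a factor $1\pm c/r$. Replace each edge point by an $r$-dimensional Gaussian with covariance $n^{-4}I_r$. Every component now has effective rank $r$, and any cost of order $nr$ changes by only $O(cn)+o(n)$. The cover thus has size $(1+O(c)+o(1))\,\mathrm{vc}$. For a small absolute constant $c$, finding such a cover is NP-hard. This proves Theorem 3(a). ∎

### B.2 A lower bound with slightly more than $k$ components

By [6], $k$-means is APX-hard on $n$ distinct points with $0/1$ coordinates and $k'<n$ centers. Add $M=\lceil n^{1/\beta}\rceil$ points, at a large polynomial distance from each other and from the original points. Set $k=k'+M$.

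Every constant-factor solution gives each new point its own center. It therefore serves the original points with at most $k'$ centers, and the gap is preserved. The total number of points is $n+M\le k+k^\beta$.

Now replace each point by a spherical Gaussian of sufficiently small inverse-polynomial variance. Since $\mathrm{OPT}\ge1/2$, this changes every cost by a factor $1+o(1)$. This proves Theorem 3(b). ∎
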